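\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\textsc{OPT}}
\newcommand{\frev}{\textsc{FRev}}
\newcommand{\sirev}{\textsc{SIRev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{How Far from Optimal Is Selling Complete Information?\\ A Short Proof and the Exact Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers statistical experiments to a buyer who holds a private prior over two states and must choose one of $m$ actions. Bergemann, Cai, Velegkas and Zhao~\cite{BCVZ22} proved that, in the worst case, the optimal menu earns $\Theta(m)$ times the revenue of a single price for complete information. We give short, self-contained proofs of both halves of this theorem. The upper bound compares each payment directly with a random posted price. The lower bound uses a geometric payoff matrix and $2m-2$ buyer types. The two bounds meet: the worst-case ratio is exactly $2m-2$. It also follows that an optimal menu may need $2m-2$ experiments.
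\end{abstract}

\section{Introduction}

Credit reports, diagnostic tests and market forecasts are bought in order to make a decision. What they are worth depends on what the buyer already believes, and the seller rarely knows those beliefs. She can respond by offering products of different accuracy at different prices. Or she can keep things simple, and reveal everything she knows to anyone who pays one fixed price. How much revenue does the simple policy give up?

Bergemann, Bonatti and Smolin~\cite{BBS18} posed the seller's problem as the design of a menu of Blackwell experiments~\cite{Bla53}. With two states and two actions, they showed that two experiments suffice, so a single price loses at most a factor of two. Bergemann, Cai, Velegkas and Zhao~\cite{BCVZ22} found that the loss grows with the number of actions, even though the buyer's type is still a single number. With two states and $m$ actions, the worst-case ratio between the optimal revenue $\opt$ and the revenue $\frev$ from complete information is $\Theta(m)$.

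Both directions of their proof are long. In this paper we replace them with elementary arguments, which also determine the constant.

\subsection{Our Results and Techniques}

For every $m\ge2$, we prove that
\[
\sup\frac{\opt}{\frev}=2m-2,
\]
where the supremum ranges over all environments with two states, $m$ actions and $\frev>0$. Our Theorems~\ref{thm:lower}, \ref{thm:menu} and~\ref{thm:upper} imply Theorems 1, 2 and 3 of~\cite{BCVZ22}, respectively. We do not revisit that paper's conditions for exact optimality or its results for three or more states.

Theorem~\ref{thm:lower} is the lower bound. The proof in~\cite{BCVZ22} uses parameters that are doubly exponential in $m$. It verifies approximate incentive compatibility by a case analysis, and then converts the mechanism into an exact one. The resulting ratio is about $(m-2)\ln 2/18$. We instead space the regrets of the actions geometrically, so that each of our types in effect chooses between just two actions. A type that is more confident needs a more accurate test before he will change his action, and we give the more confident types the higher stakes. Each cheap test is then useless to all types with higher stakes, and the seller extracts almost the entire surplus. The same example gives a ratio close to $m-1$ for the \emph{semi-informative} menus to which Theorem~1 of~\cite{BCVZ22} refers. Theorem~\ref{thm:menu} draws the consequence for menu size.

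Theorem~\ref{thm:upper} is the upper bound. The proof in~\cite{BCVZ22} shows that a relaxed problem has an optimal solution with at most $3m-1$ options. This takes a reduction to semi-informative experiments, a family of linear programs, and a discretization and compactness argument. We never look for an optimal solution. Take any mechanism, and group the types by the action they would choose without information. Within a group, the value of complete information is a constant plus a linear term. We charge the group's payments to two posted prices: a fixed one for the constant and a random one for the linear term. For the two extreme actions the constant is zero, which gives the count $2m-2$.

\subsection{Additional Related Work}

Several of our ingredients are borrowed. Representing a one-dimensional mechanism by a random price goes back to Myerson~\cite{Mye81} and Riley and Zeckhauser~\cite{RZ83}, and Lemma~\ref{lem:price} is a variant of that idea. Yang and Yang~\cite{YY26} use this representation with type-dependent participation constraints. Like the upper bound of~\cite{BCVZ22}, ours uses only the deviations in which one type imitates both the purchase and the actions of another. Our lower bound puts an equal-revenue distribution on widely separated values and keeps each type away from all cheaper options. This device comes from the multi-item lower bounds of Briest et al.~\cite{BCKW15} and Hart and Nisan~\cite{HN19}, and~\cite{BCVZ22} adapts it to three states.

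Zhong~\cite{Zho18} shows that with two states and a rich action set, the optimal menu can contain a continuum of experiments. Cai and Velegkas~\cite{CV21} give algorithms for computing optimal menus. Kuwahara, Shimizu and Yago~\cite{KSY26} characterize when a posted price is exactly optimal if both beliefs and payoffs are private. They describe the buyer by his regrets, as we do. Wu et al.~\cite{WJFLR26} bound the performance of complete information in an arbitrage-free model, in terms of the number of types and the range of values. We know of no other proof of the $\Theta(m)$ theorem and no earlier determination of its constant.

\section{Preliminaries}

\paragraph{Model and Notation.}
The model is that of~\cite{BCVZ22}. There are two states $\omega_1,\omega_2$ and a set $[m]=\{1,\dots,m\}$ of actions, with $m\ge2$. Action $j$ pays $u_{ij}$ in state $\omega_i$. The buyer's \emph{type} $\theta\in[0,1]$ is the probability he assigns to $\omega_1$, and it is drawn from a distribution $F$. An \emph{environment} consists of the payoffs and $F$. The \emph{regrets} of action $j$ in the two states are
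\[
a_j=\max_{h}u_{1h}-u_{1j},\qquad b_j=\max_{h}u_{2h}-u_{2j}.
\]
They are nonnegative, and at least one $a_j$ and one $b_j$ are zero. Any numbers with these properties are the regrets of some payoff matrix.

\paragraph{The Value of an Experiment.}
An \emph{experiment} $E$ has finitely many signals, and sends signal $x$ with probability $\pi_{ix}$ in state $\omega_i$. The buyer sees the signal and then chooses any action. His expected payoff falls short of the payoff under complete information by the \emph{loss}
\[
L_\theta(E)=\sum_x\min_{j\in[m]}\bigl\{\theta\pi_{1x}a_j+(1-\theta)\pi_{2x}b_j\bigr\}.
\]
Complete information has loss $0$. With no information, the loss is
\[
v(\theta)=\min_{j\in[m]}\{\theta a_j+(1-\theta)b_j\},
\]
so $v(\theta)$ is the buyer's willingness to pay for complete information.

\paragraph{Mechanism.}
A mechanism assigns an experiment $E(\theta)$ and a measurable payment $t(\theta)$ to every $\theta\in[0,1]$. Maximizing utility is the same as minimizing \emph{cost}, that is, loss plus payment. Write $C(\theta)=L_\theta(E(\theta))+t(\theta)$. The mechanism is incentive compatible (IC) and individually rational (IR) if, for all $\theta$ and $\theta'$,
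\[
C(\theta)\le L_\theta(E(\theta'))+t(\theta')\qquad\text{and}\qquad C(\theta)\le v(\theta).
\]
A \emph{menu} lists experiments with prices. Every finite menu defines an IC and IR mechanism, in which each type minimizes his cost over the listed options and the option of buying nothing.

\paragraph{Revenue.}
Let $\opt$ be the supremum of $\E[t(\theta)]$ over IC and IR mechanisms. The revenue from selling complete information is
\[
\frev=\sup_{p\ge0}\;p\cdot\Pr[v(\theta)\ge p].
\]
Following~\cite{BCVZ22}, call an experiment \emph{semi-informative} if it uses two signals, labelled $1$ and $m$, and has $\pi_{11}=1$ or $\pi_{2m}=1$. Here actions $1$ and $m$ are the best actions in $\omega_1$ and $\omega_2$. Let $\sirev\le\opt$ be the supremum of the revenue over menus of such experiments.

\section{A Lower Bound for Selling Complete Information}\label{sec:lower}

The two lemmas of this section are proved in Appendix~\ref{app:lower}.

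\begin{theorem}\label{thm:lower}
For every $m\ge2$ and $\eps\in(0,1/9)$, there is an environment with two states and $m$ actions in which $\frev>0$,
\[
\opt\ge(1-9\eps)(2m-2)\cdot\frev,\qquad\text{and}\qquad \sirev\ge(1-9\eps)(m-1)\cdot\frev.
\]
\end{theorem}

\paragraph{Construction of the payoffs.}
Let $N=2m-2$ and $\gamma=\eps^{N+1}$. Set
\[
a_1=0,\quad a_j=\gamma^{2m-j}\ \ (j\ge2),\qquad\qquad b_j=\gamma^{j}\ \ (j\le m-1),\quad b_m=0.
\]
Then $a_j\le\gamma a_{j+1}$ and $b_{j+1}\le\gamma b_j$ for all $j<m$. This spacing lets us compare the buyer with one who has only two actions, and who loses $a_{j+1}$ by erring in $\omega_1$ and $b_j$ by erring in $\omega_2$.

\begin{lemma}\label{lem:two}
Fix $j<m$ and a type $\theta$, and put $X=\theta a_{j+1}$ and $Y=(1-\theta)b_j$. For every experiment $E$,
\[
M(E)\le L_\theta(E)\le M(E)+\gamma(X+Y),\qquad\text{where}\quad M(E)=\sum_x\min\{X\pi_{1x},\,Y\pi_{2x}\}.
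\]
\end{lemma}

\paragraph{Construction of the types and experiments.}
For each $j<m$, we place one type on each side of the point where $X=Y$. For $k\in[N]$, let $j=\lceil k/2\rceil$, and choose $\theta_k\in(0,1)$ so that $X_k=\theta_ka_{j+1}$ and $Y_k=(1-\theta_k)b_j$ satisfy
\[
\frac{Y_k}{X_k}=\begin{cases}\eps^{k}&\text{if $k$ is odd},\\ \eps^{-k}&\text{if $k$ is even}.\end{cases}
\]
Let $w_k=\min\{X_k,Y_k\}$. The experiment $E_k$ reports the state with error probability $\eta_k=\eps^{k+1}$. Its semi-informative version $E_k'$ errs only in state $\omega_2$:
\[
\begin{array}{c|cc}E_k&1&m\\\hline \omega_1&1-\eta_k&\eta_k\\ \omega_2&\eta_k&1-\eta_k\end{array}
\qquad\qquad
\begin{array}{c|cc}E'_k&1&m\\\hline \omega_1&1&0\\ \omega_2&\eta_k&1-\eta_k\end{array}
\]
Type $\theta_k$ values complete information at about $w_k$. For him $E_k$ is almost as good, while the noisier experiments are almost useless.

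\begin{lemma}\label{lem:types}
For every $k\in[N]$:
\begin{enumerate}
\item $w_k\le2\eps\,w_{k+1}$ if $k<N$.
\item $w_k\le v(\theta_k)\le(1+2\eps)w_k$.
\item $L_{\theta_k}(E_k)\le4\eps\,w_k$, and $L_{\theta_k}(E_i)\ge w_k$ for all $i<k$.
\item If $k$ is even, Property 3 also holds with $E'$ in place of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give $\theta_k$ probability $c/w_k$, where $c>0$ is the normalizing constant. Property 2 shows that $\frev>0$. Suppose complete information is offered at some price, and let $k$ be the least index of a type who buys it. The price is at most $v(\theta_k)$, so Properties 1 and 2 bound the revenue by $(1+2\eps)w_k\sum_{i\ge k}c/w_i$, a sum dominated by a geometric series. Hence
\[
\frev\le c\cdot\frac{1+2\eps}{1-2\eps}.
\]

Now offer each $E_k$ at the price $p_k=(1-5\eps)w_k$. These prices increase with $k$. Option $k$ costs type $\theta_k$ at most $4\eps w_k+p_k<w_k$. Buying nothing, or buying an option $i<k$, costs him at least $w_k$. He therefore buys an option $i\ge k$ and pays at least $p_k$. Each of the $N$ types thus contributes at least
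\[
p_k\cdot\frac{c}{w_k}=(1-5\eps)c\ \ge\ (1-5\eps)\,\frac{1-2\eps}{1+2\eps}\cdot\frev\ \ge\ (1-9\eps)\cdot\frev
\]
to the revenue. This proves the bound on $\opt$.

For the bound on $\sirev$, offer $E'_k$ at price $p_k$ for even $k$ only. By Property 4, the same argument applies to the $m-1$ types of even index. The other types pay a nonnegative amount.
\end{proof}

The bound on menu size follows by the argument of~\cite[Lemma 3]{BCVZ22}, which we repeat.

\begin{theorem}\label{thm:menu}
For every $m\ge2$, there is an environment with two states and $m$ actions in which every optimal menu contains at least $2m-2$ different experiments.
\end{theorem}

\begin{proof}
By IC, all types who receive a given experiment pay the same price $p$. By IR, they all have $v(\theta)\ge p$, so that experiment earns at most $\frev$. A menu with $\ell$ experiments therefore earns at most $\ell\cdot\frev$. Theorem~\ref{thm:lower} with $\eps<1/(9N)$ gives $\opt>(N-1)\cdot\frev$.
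\end{proof}

\section{An Upper Bound for Selling Complete Information}\label{sec:upper}

The lemma of this section is proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
In every environment with two states and $m$ actions, $\opt\le(2m-2)\cdot\frev$.
\end{theorem}

The type distribution is arbitrary. The proof rests on the following bound on the payment of each type.

\begin{lemma}\label{lem:price}
Consider an IC mechanism and numbers $b,s\ge0$ such that $C(z)\le b+sz$ for all $z\in[0,1]$. There is a non-increasing function $r\mapsto z_r\in[0,1]$ such that, for every type $\theta$,
\[
t(\theta)\le b+\int_0^s z_r\cdot\ind[\theta\ge z_r]\,dr.
\]
\end{lemma}

For $s>0$, the integral is the expected payment of a buyer with value $s\theta$ who faces the posted price $sz_r$, with $r$ uniform on $[0,s]$. The threshold $z_r$ is the point where a line of slope $r$ supports the graph of $C$.

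\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an IC and IR mechanism. Let $S_j$ be the set of types whose best action without information is $j$, with ties going to the smallest index. We claim that
\begin{equation}\label{eq:group}
\E\bigl[t(\theta)\cdot\ind[\theta\in S_j]\bigr]\le\bigl(\ind[a_j>0]+\ind[b_j>0]\bigr)\cdot\frev.
\end{equation}
At least two of the $2m$ regrets are zero, so summing~\eqref{eq:group} over $j$ proves the theorem.

The claim is symmetric in the two states, so assume $a_j\ge b_j$. Put $b=b_j$ and $s=a_j-b_j$. By IR, $C(z)\le v(z)\le b+sz$ for every $z$. Lemma~\ref{lem:price} then gives
\[
\E\bigl[t(\theta)\cdot\ind[\theta\in S_j]\bigr]\le b\cdot\Pr[\theta\in S_j]+\int_0^s z_r\cdot\Pr[\theta\in S_j,\ \theta\ge z_r]\,dr.
\]
On $S_j$ we have $v(\theta)=b+s\theta$. Every type in $S_j$ would therefore buy complete information at price $b$. So the first term is at most $\frev$, and it vanishes if $b_j=0$.

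The second term vanishes if $s=0$, and in particular if $a_j=0$. If $s>0$, every type in $S_j$ with $\theta\ge z_r$ would buy complete information at price $sz_r$. The integrand is then at most $\frev/s$, so the integral is at most $\frev$. This proves~\eqref{eq:group}.
\end{proof}

\section{Conclusion}

With two states and $m$ actions, the worst-case ratio between the optimal revenue and the revenue from complete information is $2m-2$. This is the largest possible number of nonzero regrets. The upper bound charges one posted price to each nonzero regret, and the lower bound supplies one type for each.

Because our upper bound never constructs an optimal menu, it does not address the question, raised in~\cite{BCVZ22}, of bounding the size of that menu from above. Theorem~\ref{thm:menu} shows that any such bound must be at least $2m-2$.

\appendix

\section{Missing Details from Section~\ref{sec:lower}}\label{app:lower}

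\begin{proof}[Proof of Lemma~\ref{lem:two}]
Fix a signal $x$, and consider the quantity $\theta\pi_{1x}a_h+(1-\theta)\pi_{2x}b_h$ for an action $h$. It is at least $X\pi_{1x}$ if $h\ge j+1$, and at least $Y\pi_{2x}$ if $h\le j$. It is at most $X\pi_{1x}+\gamma Y\pi_{2x}$ for $h=j+1$, and at most $\gamma X\pi_{1x}+Y\pi_{2x}$ for $h=j$. Minimize over $h$ and sum over $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
\emph{Property 1.} With $j=\lceil k/2\rceil\le m-1$,
\[
\frac{1-\theta_k}{\theta_k}=\frac{a_{j+1}}{b_j}\cdot\frac{Y_k}{X_k}\le\gamma^{2m-2j-1}\eps^{-N}\le\gamma\eps^{-N}<1,
\]
so every $\theta_k$ lies in $[1/2,1]$. Moreover, $w_k=\theta_k\eps^ka_{j+1}$ for odd $k$, and $w_k=\theta_ka_{j+1}$ for even $k$. If $k=2j-1$, then $w_k\le\eps a_{j+1}\le2\eps w_{k+1}$. If $k=2j<N$, then $w_k\le\gamma a_{j+2}\le\eps^{k+2}a_{j+2}\le2\eps w_{k+1}$.

For the other properties, fix $k$ and write $X,Y,w$ for $X_k,Y_k,w_k$. Since $\max\{X,Y\}=\eps^{-k}w$, we have $\gamma(X+Y)\le\eta_k(X+Y)\le2\eps w$. By Lemma~\ref{lem:two}, every experiment satisfies
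\[
M(E)\le L_{\theta_k}(E)\le M(E)+2\eps w,
\]
so it suffices to evaluate $M$.

\emph{Property 2.} The experiment with a single signal has $M=\min\{X,Y\}=w$.

\emph{Property 3.} First, $M(E_k)\le\eta_kY+\eta_kX\le2\eps w$. Now let $i<k$. Every entry of $E_i$ is at least $\eta_i\ge\eps^k$. So in each minimum that defines $M(E_i)$, the term containing $\max\{X,Y\}$ is at least $w$. The other term is $w$ times a probability, and hence attains the minimum. These probabilities form one row of $E_i$, so $M(E_i)=w$.

\emph{Property 4.} For even $k$ we have $X=w$ and $Y=\eps^{-k}w$. Thus $M(E'_i)=\min\{X,\eta_iY\}=w\cdot\min\{1,\eps^{i+1-k}\}$. This is $\eps w$ for $i=k$, and $w$ for $i<k$.
\end{proof}

\paragraph{Normalization.}
It is assumed in~\cite{BCVZ22}, without loss of generality, that no action is redundant and that the payoffs are normalized. Our example meets these conventions. At the type with $(1-\theta)/\theta=\gamma^{2m-2j}$, action $j$ has expected regret at most $2\theta\gamma^{2m-j}$, and every other action has expected regret at least $\theta\gamma^{2m-j-1}$. Since $2\gamma<1$, each action is uniquely optimal for some type. The normalization is reached by shifting and rescaling the payoffs and relabelling the states and actions, which changes none of the revenue ratios.

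\section{Missing Details from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
For each type $\theta$, fix an optimal action for every signal of $E(\theta)$. Let $\alpha(\theta),\beta(\theta)\ge0$ be the expected regrets of this plan in states $\omega_1$ and $\omega_2$, and put $\sigma(\theta)=\alpha(\theta)-\beta(\theta)$. Then $C(\theta)=t(\theta)+\beta(\theta)+\sigma(\theta)\theta$. Any type $z$ can report $\theta$ and follow the same plan, so IC gives
\begin{equation}\label{eq:support}
C(z)\le C(\theta)+\sigma(\theta)(z-\theta)\qquad\text{for all }z,\theta\in[0,1].
\end{equation}
Thus $C$ is a pointwise minimum of affine functions, and hence upper semicontinuous. For real $r$, we may therefore define
\[
\varphi(r)=\max_{z\in[0,1]}\{C(z)-rz\}
\]
and let $z_r$ be a maximizer. The function $\varphi$ is convex and non-increasing, and $-z_r$ is a subgradient of $\varphi$ at $r$. In particular, $z_r$ is non-increasing in $r$. The hypothesis of the lemma says that $\varphi(s)\le b$.

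Fix $\theta$, and let $\rho=\max\{\sigma(\theta),0\}$. The quantity $C(\theta)-\rho\theta$ equals either $t(\theta)+\beta(\theta)$ or $t(\theta)+L_\theta(E(\theta))$. In both cases,
\[
t(\theta)\le C(\theta)-\rho\theta\le\varphi(\rho).
\]
If $\rho\ge s$, then $t(\theta)\le\varphi(s)\le b$ and we are done. Suppose $\rho<s$. A finite convex function on $\mathbb{R}$ is the integral of any selection of its subgradients~\cite[Corollary 24.2.1]{Roc70}, so
\[
t(\theta)\le\varphi(\rho)=\varphi(s)+\int_\rho^s z_r\,dr\le b+\int_\rho^s z_r\,dr.
\]
For $r>\rho$ and $z>\theta$, inequality~\eqref{eq:support} gives $C(z)-rz<C(\theta)-r\theta$. Hence $z_r\le\theta$ for all $r>\rho$, and the last integral is at most $\int_0^s z_r\cdot\ind[\theta\ge z_r]\,dr$.
\end{proof}

\end{document}
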